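\documentclass[12pt,oneside,reqno,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\Sym}{{\mathfrak S}}
\newcommand{\mass}{{\mathfrak m}}
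\newcommand{\bt}{b^{(2)}}
\newcommand{\ANG}[1]{\langle #1 \rangle}
\newcommand{\OSUM}{\mathbin{\bot}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\OS}{OS}

\title[A mass formula for K3 surfaces]%
{A mass formula for automorphism groups of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
The automorphism group of a projective K3 surface need not be
 commensurable with an arithmetic group.
We show that its Euler characteristic nevertheless satisfies
 an explicit mass formula, in every Picard number.
We also determine the growth of its $L^2$-Betti number in the middle degree.
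In particular, for each Picard number from $5$ to $20$,
 these groups fall into infinitely many measure equivalence classes
 containing no arithmetic group.
For supersingular K3 surfaces in characteristic $p \geq 23$,
 the mass is a polynomial in $p$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sect:intro}

By a theorem of Sterk \cite{St},
 the group $\Aut(X)$ is finitely generated
 for every complex projective K3 surface $X$.
Hashimoto and Lee \cite{HL} found surfaces with Picard number $3$
 for which it is free of arbitrarily large rank,
 and they computed this rank.
Their surfaces, like those of Picard number $4$ in \cite{HO},
 contain no $(-2)$-curves, so that $\Aut(X)$ is arithmetic.
In general, up to finite groups,
 $\Aut(X)$ is the quotient of an arithmetic group by a reflection group,
 and it need not be commensurable with any arithmetic group \cite{Bor,To}.
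It is then usually computed one lattice at a time \cite{Bor,Sh}.

The rank of a free group $G$ is $1-\chi(G)$,
 and the order of a finite group $G$ is $1/\chi(G)$,
 where $\chi$ is the rational Euler characteristic.
In this paper we give a closed formula for $\chi(\Aut(X))$,
 with no assumption on the Picard number or on $(-2)$-curves.

The following example shows the shape of the formula.
The lattice $U \OSUM (-2)$ has Weyl group $PGL_2(\Z)$,
 whose Euler characteristic is $-1/12$.
Its mirrors in the hyperbolic plane form two orbits,
 each with stabilizer of order $4$.
Their intersection points form two orbits, of types $A_1^2$ and $A_2$,
 with stabilizers of orders $4$ and $6$.
If we count the last orbit twice, we get
\begin{equation*}
 -\frac{1}{12}+\left(\frac14+\frac14\right)+\frac14+2 \cdot \frac16=1.
\end{equation*}
This is the Euler characteristic of the symmetry group of a chamber,
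 which is trivial.
The weight $2=1 \cdot 2$ is the product of the exponents of $A_2$.

{\bf Notations.}
We write $S_X$ and $T_X$ for the Picard and transcendental lattices of $X$,
 and set $\rho:=\rank S_X$ and $d:=|\disc(S_X)|$.
The finite cyclic group of Hodge isometries of $T_X$ is denoted by $G_X$,
 and the finite set of Fourier--Mukai partners of $X$ by $\FM(X)$.
For a root lattice $R$ of type $ADE$,
 let $e(R)$ be the product of its exponents.

We now state our main theorem and its applications.

\begin{theorem}[see Theorem \ref{thm:MAIN} for details] \label{thm:intro}
Let $X$ be a complex projective K3 surface,
 and let $q$ be the discriminant form of $S_X$.
Then
\begin{equation} \label{eq:intro}
 \sum_{Y \in \FM(X)} \chi(\Aut(Y))
 = \frac{1}{|G_X|} \sum_{R} \frac{e(R)}{|O(R)|}
   \sum_{H \in \sH(q,R)} \mu_{\rho-\rank R}(q_H).
\end{equation}
Here $R$ runs over the root lattices of rank $<\rho$, including $R=0$,
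 and $\sH(q,R)$ is a finite set of gluing subgroups.
If $\rho \geq 4$, all terms on the left-hand side are equal.
\end{theorem}

The numbers $\mu_m$ are given in Definition \ref{def:mu}.
For $m=2j+1 \geq 3$, they are products of
 $\zeta(-1),\ldots,\zeta(1-2j)$ and elementary local factors.
For even $m \geq 4$, they vanish.
Thus the right-hand side of (\ref{eq:intro}) is read off from
 $\rho$, $q$ and $|G_X|$, with no knowledge of the ample cone.

\begin{example} \label{ex:intro}
If $S_X \cong U \OSUM (-2n)$, then
\begin{equation} \label{eq:U2n}
 \chi(\Aut(X))
 = -\frac{n}{24} \prod_{p|n} \left( 1+\frac1p \right)
   +\frac{\nu_2(n)}{8}+\frac{\nu_3(n)}{6}+\frac{\varphi(\sqrt{n})}{4}.
\end{equation}
Here $\nu_2(n)$ and $\nu_3(n)$ are the numbers of roots of
 $x^2+1$ and $x^2+x+1$ in $\Z/n\Z$,
 and $\varphi$ is Euler's function.
The last term is omitted if $n$ is not a square.
\end{example}

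Our method also controls the $L^2$-Betti numbers $\bt_i$,
 whose alternating sum is $\chi$.

\begin{theorem} \label{thm:L2}
Fix $\rho \geq 3$ and $\epsilon>0$, and set $k:=\lfloor (\rho-1)/2 \rfloor$.
For complex projective K3 surfaces $X$ with Picard number $\rho$,
 the following hold:
\begin{itemize}
\item[(1)]
 $\bt_i(\Aut(X))=0$ for $i>k$, and
 $\bt_i(\Aut(X))=O(d^{\,i+\epsilon})$ for $1 \leq i \leq k$;
\item[(2)]
 if $\rho$ is even and $X$ contains no $(-2)$-curves,
 then all $\bt_i(\Aut(X))$ vanish;
\item[(3)]
 in all other cases we have, as $d \rightarrow \infty$,
\begin{equation*}
 \bt_k(\Aut(X))=d^{\,k+o(1)}, \quad
 \chi(\Aut(X))=(-1)^k \, \bt_k(\Aut(X)) \,
 \bigl( 1+O(d^{-1/2+\epsilon}) \bigr).
\end{equation*}
\end{itemize}
\end{theorem}

\begin{corollary} \label{cor:small}
If $\rho=3$ or $4$, then $\Aut(X)$ is finite
 if and only if $\chi(\Aut(X))>0$.
If $\rho=3$ and $\Aut(X)$ is free, then its rank is $d^{\,1+o(1)}$.
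\end{corollary}

For instance, the lattices of rank $4$ classified by Vinberg \cite{Vi}
 are exactly those for which the right-hand side of (\ref{eq:intro})
 is positive.

Totaro \cite{To} gave K3 surfaces for which $\Aut(X)$
 is not commensurable with an arithmetic group.
Recently Kikuta \cite{Ki2} found infinitely many
 quasi-isometry classes of automorphism groups with $\rho=4$.
For measure equivalence, under which all lattices in a given Lie group
 are equivalent, we obtain the following.

\begin{theorem} \label{thm:ME}
For each $\rho$ with $5 \leq \rho \leq 20$,
 there are infinitely many complex projective K3 surfaces
 with Picard number $\rho$
 whose automorphism groups are pairwise not measure equivalent.
Each of these groups has non-zero $L^2$-Betti numbers in two different degrees,
 and is not measure equivalent to any arithmetic group.
\end{theorem}

The Eichler--Deuring formula says that
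 $\sum_E \chi(\Aut(E))=(p-1)/24$,
 where $E$ runs over the supersingular elliptic curves in characteristic $p$.
Our last application is its counterpart for K3 surfaces.

\begin{theorem} \label{thm:ss}
There are rational numbers $c_1,\ldots,c_{10}$, with $(-1)^j c_j>0$ and
 $c_{10}=2^{-10} \prod_{i=1}^{10} |\zeta(1-2i)|$,
 having the following property.
Let $X$ be a K3 surface with Picard number $22$ and Artin invariant $\sigma$
 over an algebraically closed field of characteristic $p \geq 23$.
Let $g_X$ be the order of the image of $\Aut(X)$ in $O(q(S_X))$.
Then
\begin{equation} \label{eq:ss}
 \chi(\Aut(X))=\frac{1}{g_X} \sum_{j=\sigma}^{10} c_j \,
 (p^{2j}-1)(p^{2j}-p^2) \cdots (p^{2j}-p^{2\sigma-2}).
\end{equation}
If $\sigma=1$, then $g_X=p+1$,
 so that $\chi(\Aut(X))$ is a polynomial in $p$ of degree $19$.
\end{theorem}

When there are no roots, (\ref{eq:intro}) is a case of
 the Gauss--Bonnet formula for arithmetic groups
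 due to Siegel and Harder \cite{Ha}.
Its sum over $\FM(X)$ is a weighted version of
 the counting formula in \cite{HLOY}.
The new point is the passage to the quotient by the Weyl group.
For this we prove an equivariant form of
 Zaslavsky's count of chambers \cite{Za}
 and of the Varchenko--Gelfand filtration \cite{VG},
 using a resolution of the kind introduced by Looijenga \cite{Lo}.
The resulting identity is close in spirit to Brown's formula
 for groups with torsion \cite{Br}.
For definite lattices, Siegel's formula was combined with
 a sum over root lattices by King \cite{Kin}.

\subsection*{Structure of the paper}

Section \ref{sect:prelim} collects facts on lattices, K3 surfaces
 and $L^2$-Betti numbers.
Main Theorem is stated and proved in Section \ref{sect:main}.
Theorems \ref{thm:L2} and \ref{thm:ME} are proved in Section \ref{sect:L2},
 and Theorem \ref{thm:ss} in Section \ref{sect:ss}.
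In Section \ref{sect:examples} we work out some examples.
The appendix contains a local volume computation.

\section{Preliminaries} \label{sect:prelim}

\subsection{Convention}

All lattices are even and non-degenerate.
A root is a vector of square $-2$.
A root lattice is a negative definite lattice generated by roots;
 the zero lattice is allowed, with $e(0)=1$.
The function $e$ is multiplicative on orthogonal sums, and
\begin{gather*}
 e(A_n)=n!, \quad e(D_n)=(n-1) \cdot 1 \cdot 3 \cdots (2n-3), \\
 e(E_6)=12320, \quad e(E_7)=765765, \quad e(E_8)=215656441.
\end{gather*}
The number of prime divisors of $n$ is denoted by $\omega(n)$.
Outside Section \ref{sect:ss}, K3 surfaces are complex and projective.

\subsection{Lattices} \label{subsect:lattices}

For a lattice $L$, we set $Q(x):=\frac12 \ANG{x,x}$,
 $d(L):=|\disc(L)|$ and $L_p:=L \otimes \Z_p$.
Let $q(L)$ be the discriminant form on $A(L):=L^\vee/L$,
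 and let $O_D(L)$ be the kernel of $O(L) \rightarrow O(q(L))$.
The group underlying a finite quadratic form $q$ is denoted by $A_q$.

A lattice $L$ of signature $(1,m-1)$, $m \geq 1$, is called hyperbolic.
A \emph{cone} of $L$ is one of the two components $\Omega$ of
 $\{ x \in L_\R \mid Q(x)>0 \}$.
The quotient $\HH_L:=\Omega/\R_{>0}$ is a hyperbolic space of dimension $m-1$.
A superscript $+$ indicates the isometries preserving $\Omega$.
The mirrors $r^\bot \subset \HH_L$ of the roots $r$
 form a locally finite arrangement.
The group $W(L)$ generated by the corresponding reflections
 lies in $O_D^+(L)$ and permutes the chambers simply transitively.
Hence
\begin{equation}
 \Sym(L):=O_D^+(L)/W(L)
\end{equation}
 is isomorphic to the stabilizer of a chamber in $O_D^+(L)$.

{\bf Marked genus.}
Let $\sG_m(q)$ be the groupoid of triples $(L,\Omega,\phi)$,
 where $L$ is a hyperbolic lattice of rank $m$,
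 $\Omega$ is a cone of $L$,
 and $\phi \colon q(L) \rightarrow q$ is an isomorphism.
We often write $L$ for such a triple.
Its automorphism group is $O_D^+(L)$.
The finite set of isomorphism classes is denoted by $[\sG_m(q)]$.
It is non-empty exactly when the explicit conditions of
 \cite[Theorem 1.10.1]{N} hold.

Fix an object $L$, and set $V:=L_\Q$ and $K:=\prod_p O_D(L_p)$.
The signature and the discriminant form determine the genus,
 and $O(L_p) \rightarrow O(q(L_p))$ is surjective
 \cite[Corollaries 1.9.4 and 1.9.6]{N}.
Moreover, $-1$ exchanges the two cones.
Hence $g \mapsto (gL,\Omega,\phi \circ g^{-1})$ induces a bijection
\begin{equation} \label{eq:adelic}
 \sC(L):=O^+(V) \backslash O(V,\A_f)/K \cong [\sG_m(q)],
\end{equation}
 where $\A_f$ is the ring of finite adeles.

\begin{lemma} \label{lem:class}
Suppose that $m \geq 3$. Then the following hold:
\begin{itemize}
\item[(1)]
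 $\sC(L)$ is an abelian quotient group of $O(V,\A_f)$,
 and $O(q)$ acts on it by translations;
\item[(2)]
 the groups $O_D^+(L')$, $L' \in \sG_m(q)$, all have the same covolume;
\item[(3)]
 $|\sC(L)| \leq 8^{\omega(2d(L))}$, and $\sC(L)$ is trivial
 if $Q(L_p) \supseteq \Z_p^\times$ for every $p$;
\item[(4)]
 if $L$ contains a root lattice of rank $2$,
 then every object of $\sG_m(q)$ is isometric to $L$ as a lattice.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f=(\det,\theta)$, where $\theta$ is the spinor norm.
We use three facts from \cite[91:6, 101:8, 104:4]{OM}.
First, $f$ maps $O(V,\A_f)$ onto the restricted product of the groups
 $\{ \pm 1 \} \times \Q_p^\times/(\Q_p^\times)^2$.
Second, every non-zero rational number is the spinor norm of
 an element of $SO(V)$;
 such an element preserves $\Omega$ exactly when the number is positive.
Third, $SO^+(V) \cap \ker f$ is dense in $\ker f$ (strong approximation).

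The subgroup $N:=O^+(V) \cdot \ker f \cdot K$ is normal, with abelian quotient.
By the third fact, $O^+(V)gK=Ng$ for all $g$.
Thus $\sC(L)=O(V,\A_f)/N$.
An element of $O(q)$ acts as right multiplication
 by an element of $\prod_p O(L_p)$. This proves (1).
The volume of $O^+(V) \backslash (O^+(V_\R) \times Ng)$
 is $\vol(K)$ times the covolume of $O_D^+(gL)$.
By right translation, it does not depend on $g$. This proves (2).

By the first two facts, $f$ identifies $\sC(L)$ with a quotient of
\begin{equation} \label{eq:units}
 \prod_p \left( \{ \pm 1 \} \times \Z_p^\times/(\Z_p^\times)^2 \right).
\end{equation}
If $v \in L_p$ and $Q(v)$ is a unit,
 the reflection in $v$ lies in $O_D(L_p)$ and has image $(-1,Q(v))$.
So the factor at $p$ maps trivially to $\sC(L)$ whenever
 $Q(L_p) \supseteq \Z_p^\times$.
This is the case for $p \nmid 2d(L)$, and (3) follows.

In (4), $L$ contains $A_1^2$ or $A_2$,
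 on which $-Q$ is the norm form of the Gaussian or Eisenstein integers.
Every $p$-adic unit is a norm, except at the ramified prime.
There the norms have index $2$ in the units and do not include $-1$.
Hence $\sC(L)$ is generated by the class of an element
 $\gamma \in SO(V)$ with $\theta(\gamma)=-1$.
Since $-\gamma \in O^+(V)$, this is the class of $-1$,
 which does not change the lattice $L$.
\end{proof}

\subsection{K3 surfaces} \label{subsect:k3}

We refer to \cite{Hu} for the following facts.
By the global Torelli theorem,
 the group $\Aut_s(X)$ of symplectic automorphisms of $X$
 is isomorphic to $\Sym(S_X)$.
The quotient $\Aut(X)/\Aut_s(X)$ embeds into $G_X$, and $|G_X| \leq 66$.
By the theorem of Mukai and Orlov,
 a K3 surface $Y$ belongs to $\FM(X)$ if and only if
 there is a Hodge isometry $t \colon T_Y \rightarrow T_X$.

\begin{lemma}[cf.\ \cite{HLOY}] \label{lem:FM}
Set $q:=-q(T_X) \cong q(S_X)$.
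Then $(Y,t) \mapsto S_Y$ gives a $G_X$-equivariant bijection
 from the set of isomorphism classes of such pairs $(Y,t)$
 onto $[\sG_\rho(q)]$.
The pairs with a given $Y$ form one $G_X$-orbit, of size
 $|G_X|/[\Aut(Y):\Aut_s(Y)]$.
\end{lemma}
\begin{proof}
We give $S_Y$ the cone containing the ample classes
 and the marking induced by $t$.
Any object $L$ of $\sG_\rho(q)$ glues with $T_X$ to a copy of the K3 lattice,
 which carries the Hodge structure coming from $T_X$.
By the surjectivity of the period map,
 this is $H^2(Y,\Z)$ for some $Y$.
After a change of sign, the cones match.
Hence the map is surjective.

An isomorphism $S_Y \cong S_{Y'}$ in $\sG_\rho(q)$
 can be corrected by the Weyl group so as to match the ample cones.
By the Torelli theorem, it then comes from
 an isomorphism $(Y,t) \cong (Y',t')$.
Finally, $G_X$ permutes the isometries $t$ simply transitively,
 and two of them give isomorphic pairs exactly when they differ by $\Aut(Y)$.
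\end{proof}

\subsection{Euler characteristics and $L^2$-Betti numbers} \label{subsect:L2}

For a group $G$ and a $\C G$-module $E$, set
\begin{equation*}
 \bt_i(G;E):=\dim_{\sN G} \Tor_i^{\C G}(\sN G,E), \quad
 \bt_i(G):=\bt_i(G;\C).
\end{equation*}
Here $\sN G$ is the group von Neumann algebra
 and $\dim_{\sN G}$ is L\"uck's dimension,
 which is additive in exact sequences.
We use the following properties \cite[Chapter 6]{Lu}:
\begin{itemize}
\item[(a)]
 $\bt_i(G;\Ind_{G'}^G E)=\bt_i(G';E)$ for any subgroup $G' \subseteq G$;
\item[(b)]
 restriction to a subgroup of finite index multiplies $\bt_i$ by the index.
 In particular, $\bt_i(G;E)=\dim E \cdot \bt_i(G)$
 if $E$ is finite-dimensional and $G$ acts through a finite group;
\item[(c)]
 $\bt_0(G)=1/|G|$, which is $0$ if $G$ is infinite.
 If $G$ is finite, then $\bt_i(G)=0$ for $i>0$.
\end{itemize}
We set $\chi(G):=\sum_i (-1)^i \, \bt_i(G)$;
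 this will always be a finite sum of finite terms.
If a subgroup $G'$ of finite index has a finite classifying complex $B$,
 then $\chi(G)=\chi(B)/[G:G']$,
 the usual rational Euler characteristic.
This applies to $\Aut(X)$, since it is virtually torsion-free and acts
 geometrically finitely on hyperbolic space \cite{Ki1,Ta}.

For a lattice in a semisimple Lie group, $\bt_i$ can be non-zero only when
 $2i$ is the dimension of the symmetric space \cite{Bo,Ga}.
All $\bt_i$ vanish for a group with
 an infinite amenable normal subgroup \cite{CG}.
If $M$ is hyperbolic of rank $2$, then $O_D^+(M)$ is finite
 when $d(M)$ is a square, and virtually infinite cyclic otherwise.
Hence we have:
\begin{itemize}
\item[(d)]
 for a hyperbolic lattice $M$, the number $\bt_i(O_D^+(M))$ vanishes unless
 $\rank M=2i+1$, or else $i=0$, $\rank M=2$ and $d(M)$ is a square.
\end{itemize}

\section{Proof of Main Theorem} \label{sect:main}

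\subsection{Statement of Main Theorem}

Let $M$ be a lattice and $p$ a prime.
The vectors $x$ in the radical of $M/pM$ with $Q(x)=0$ form a subspace.
Let $V_p(M)$ be the quotient of $M/pM$ by this subspace;
 it is a quadratic space over $\F_p$.
Set
\begin{equation*}
 k_p:=\left\lfloor \tfrac12 \dim V_p(M) \right\rfloor, \quad
 \varepsilon_p:=
 \begin{cases}
  0 & \text{if $\dim V_p(M)$ is odd}, \\
  1 & \text{if $V_p(M)$ is zero or a sum of hyperbolic planes}, \\
  -1 & \text{otherwise}.
 \end{cases}
\end{equation*}
Let $s$ be the number of primes $p$ with $V_p(M)=0$.
These numbers depend only on the genus of $M$.

\begin{definition} \label{def:mu}
If $\sG_m(q)$ is empty, set $\mu_m(q):=0$.
Otherwise, choose $M \in \sG_m(q)$ and put $D:=d(M)=|A_q|$.
For $m=2j+1 \geq 3$, set
\begin{equation} \label{eq:mu}
 \mu_m(q):=2 \left( -\frac{D}{4} \right)^{j}
 \prod_{i=1}^{j} |\zeta(1-2i)| \cdot \prod_{p|D} \lambda_p, \quad
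 \lambda_p:=(1+\varepsilon_p \, p^{-k_p}) \prod_{i=k_p+1}^{j} (1-p^{-2i}).
\end{equation}
In the remaining cases, set
\begin{equation}
 \mu_m(q):=
 \begin{cases}
  2^s & \text{if $m=1$}, \\
  2^{s-1} \varphi(\sqrt{D}) & \text{if $m=2$ and $D$ is a square}, \\
  0 & \text{otherwise}.
 \end{cases}
\end{equation}
\end{definition}

\begin{definition} \label{def:mass}
For a root lattice $R$, let $\sH(q,R)$ be the set of subgroups
 $H \subseteq A_q \oplus A(R)$ such that
\begin{itemize}
\item[(1)] $H$ is isotropic for $q \OSUM (-q(R))$, and $H \cap A_q=0$;
\item[(2)] the overlattice of $R$ defined by $H \cap A(R)$
 has no roots outside $R$.
\end{itemize}
Let $q_H$ be the induced form on $H^\bot/H$. We define
\begin{equation}
 \mass_\rho(q):=\sum_{R} \frac{e(R)}{|O(R)|}
 \sum_{H \in \sH(q,R)} \mu_{\rho-\rank R}(q_H),
\end{equation}
 where $R$ runs over the isomorphism classes of root lattices of rank $<\rho$.
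\end{definition}

\begin{theorem}[Main Theorem] \label{thm:MAIN}
Let $S$ be a hyperbolic lattice of rank $\rho$, and set $q:=q(S)$. Then
\begin{equation} \label{eq:main-lattice}
 \sum_{L \in [\sG_\rho(q)]} \chi(\Sym(L))=\mass_\rho(q).
\end{equation}
If $S$ is the Picard lattice of a K3 surface $X$, then
\begin{equation} \label{eq:main-k3}
 \sum_{Y \in \FM(X)} \chi(\Aut(Y))=\frac{\mass_\rho(q)}{|G_X|}.
\end{equation}
Suppose that $\rho \geq 4$, or that $\rho=3$ and $2d(S)$ is not a square.
Then, in each of these two sums, all terms are equal.
In particular,
\begin{equation}
 \chi(\Aut(X))=\frac{\mass_\rho(q)}{|G_X| \cdot |\FM(X)|}.
\end{equation}
\end{theorem}

\subsection{Flats and gluing} \label{subsect:flats}

Let $L \in \sG_\rho(q)$ and $\Gamma:=O_D^+(L)$.
A \emph{flat} is a non-empty intersection of mirrors in $\HH_L$;
 we count $\HH_L$ itself as a flat.
The roots orthogonal to a flat $F$ generate a root lattice $R_F$
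 of rank $\codim F$.
Let $\Gamma_F$ be the stabilizer of $F$ in $\Gamma$.

We call an isometric embedding $\iota \colon R \rightarrow L$
 of a root lattice \emph{full}
 if every root of $L$ in $\iota(R)_\Q$ lies in $\iota(R)$.
The images of full embeddings are exactly the lattices $R_F$.

\begin{lemma} \label{lem:glue}
Let $R$ be a root lattice of rank $r<\rho$.
Then $(L,\iota) \mapsto \iota(R)^\bot$ defines an equivalence
 from the groupoid of pairs $(L,\iota)$,
 where $L \in \sG_\rho(q)$ and $\iota \colon R \rightarrow L$ is full, to
\begin{equation*}
 \bigsqcup_{H \in \sH(q,R)} \sG_{\rho-r}(q_H).
\end{equation*}
\end{lemma}
\begin{proof}
Fix a lattice $T$ together with an identification $q(T)=-q$;
 for example, $T=S(-1)$.
By \cite[Proposition 1.6.1]{N}, an object of $\sG_\rho(q)$ amounts to
 a primitive embedding of $T$ into a unimodular lattice $\Lambda$,
 with $T^\bot$ hyperbolic of rank $\rho$, together with a cone of $T^\bot$.
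Morphisms correspond to isometries which are the identity on $T$
 and respect the cones.

To give an embedding $\iota \colon R \rightarrow T^\bot$ is
 to extend $T \subset \Lambda$ to an embedding of $T \OSUM R$.
The primitive closure of the image is an overlattice $T_H$ of $T \OSUM R$,
 for a unique isotropic subgroup $H \subseteq A_q \oplus A(R)$.
We have $q(T_H)=-q_H$.
The lattice $T$ is primitive in $T_H$ if and only if $H \cap A_q=0$.
The primitive closure of $\iota(R)$ is defined by $H \cap A(R)$,
 so $\iota$ is full if and only if Definition \ref{def:mass}(2) holds.

Thus a pair $(L,\iota)$ amounts to an element $H \in \sH(q,R)$
 and a primitive embedding $T_H \subset \Lambda$,
 with $T_H^\bot=\iota(R)^\bot$ hyperbolic of rank $\rho-r$,
 together with a cone.
Applying the first paragraph to $T_H$, we obtain the lemma.
\end{proof}

In particular, $\Gamma$ has finitely many orbits of flats,
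 and $\Gamma_F$ contains $O_D^+(R_F^\bot)$ with finite index.
Set
\begin{equation}
 c(L,R):=\sum_{F \bmod \Gamma, \ R_F \cong R} \chi(\Gamma_F).
\end{equation}
The group $\Gamma_F$ acts on the set of isometries $R \rightarrow R_F$,
 which has $|O(R)|$ elements.
The stabilizer of a point in an orbit of size $l$
 has Euler characteristic $l \cdot \chi(\Gamma_F)$. Hence
\begin{equation} \label{eq:cLR}
 c(L,R)=\frac{1}{|O(R)|} \sum_{\iota \bmod \Gamma}
 \chi \bigl( O_D^+(\iota(R)^\bot) \bigr),
\end{equation}
 where $\iota$ runs over the full embeddings of $R$ into $L$.

\subsection{The module of chambers}

Let $\C[\Gamma/\Sym(L)]$ be the permutation module on the chambers of $\HH_L$.

\begin{proposition} \label{prop:filtration}
The $\Gamma$-module $\C[\Gamma/\Sym(L)]$ has a finite filtration
 whose associated graded module is
\begin{equation*}
 \bigoplus_{F \bmod \Gamma} \Ind_{\Gamma_F}^{\Gamma} E_F.
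\end{equation*}
Here $E_F$ is a representation of $\Gamma_F$
 of dimension $e(R_F)$ with finite image.
\end{proposition}
\begin{proof}
Set $n:=\dim \HH_L$.
In the Klein model, $\HH_L$ is a ball and the mirrors are cut out by
 affine hyperplanes.
The mirrors through a point $x$ form a finite central arrangement.
Let $\OS(x)$ be its Orlik--Solomon algebra over $\C$.
It has one generator of degree $1$ for each of these mirrors,
 and a derivation $\partial$ of degree $-1$ sending every generator to $1$.
We recall the following from \cite[Chapters 3 and 6]{OT}:
\begin{itemize}
\item[$\circ$]
 $\OS(x)=\bigoplus_{F \ni x} \OS_F$, where $\OS_F$ lies in degree $\codim F$
 and depends only on the mirrors containing $F$;
\item[$\circ$]
 $\partial$ maps $\OS_F$ into the sum of the $\OS_{F'}$
 with $F' \supset F$ and $\dim F'=\dim F+1$,
 by maps independent of $x$;
\item[$\circ$]
 $(\OS(x),\partial)$ is exact if $x$ lies on some mirror;
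\item[$\circ$]
 $\dim \OS_F=e(R_F)$, because the Poincar\'e polynomial of
 a reflection arrangement with exponents $e_i$ is $\prod_i (1+e_i t)$.
\end{itemize}
Let $\C_F$ be the constant sheaf on $F$, regarded as a sheaf on $\HH_L$.
Define
\begin{equation*}
 \sK^r:=\bigoplus_{\codim F=r} \OS_F^* \otimes \, \C_F.
\end{equation*}
These sums are locally finite.
The transpose of $\partial$ and the restriction maps
 $\C_{F'} \rightarrow \C_F$
 make $\sK^\bullet$ a $\Gamma$-equivariant complex of sheaves.
Its stalk at $x$ is the dual of $(\OS(x),\partial)$.
Let $j \colon \HH^\circ \rightarrow \HH_L$
 be the inclusion of the complement of the mirrors.
Looking at stalks, we see that $\sK^\bullet$ is a resolution of $j_! \C$.
Hence there is a $\Gamma$-equivariant spectral sequence
\begin{equation*}
 E_1^{r,i}=\bigoplus_{\codim F=r} \OS_F^* \otimes \, H_c^i(F,\C)
 ~ \Longrightarrow ~ H_c^{r+i}(\HH^\circ,\C).
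\end{equation*}
A flat of codimension $r$ is an open ball of dimension $n-r$.
So $E_1^{r,i}=0$ unless $r+i=n$, and the spectral sequence degenerates.

Each chamber is an open ball of dimension $n$.
Thus $H_c^n(\HH^\circ,\C)$ is the twist of $\C[\Gamma/\Sym(L)]$
 by the orientation character $o$ of $\HH_L$.
The proposition follows, with
 $E_F:=\OS_F^* \otimes \, H_c^{\dim F}(F,\C) \otimes o$.
The action on $\OS_F$ is through permutations of finitely many mirrors,
 so $E_F$ has finite image.
\end{proof}

Set $\beta_i(L):=\sum_{F \bmod \Gamma} e(R_F) \, \bt_i(\Gamma_F)$.
By Section \ref{subsect:L2}(d), we have
\begin{equation} \label{eq:beta}
 \beta_0(L)=\sum_{\rank R \geq \rho-2} e(R) \, c(L,R), \quad
 \beta_i(L)=\sum_{\rank R=\rho-1-2i} e(R) \, |c(L,R)| \quad (i \geq 1).
\end{equation}

\begin{corollary} \label{cor:morse}
There is a polynomial $P(t)$ with non-negative real coefficients such that
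\begin{equation} \label{eq:morse}
 \sum_i \beta_i(L) \, t^i=\sum_i \bt_i(\Sym(L)) \, t^i+(1+t)P(t).
\end{equation}
In particular,
\begin{equation} \label{eq:chi-flats}
 \chi(\Sym(L))=\sum_R e(R) \, c(L,R).
\end{equation}
\end{corollary}
\begin{proof}
For a $\Gamma$-module $E$, set $B(E):=\sum_i \bt_i(\Gamma;E) \, t^i$.
Suppose that $0 \rightarrow E' \rightarrow E \rightarrow E'' \rightarrow 0$
 is exact and that $B(E')$ and $B(E'')$ are polynomials
 with finite coefficients.
The long exact sequence for $\Tor$ gives
\begin{equation*}
 B(E')+B(E'')=B(E)+(1+t)P'(t),
\end{equation*}
 where the coefficients of $P'$ are the dimensions of
 the images of the connecting maps.
We apply this to each step of the filtration in
 Proposition \ref{prop:filtration}.
By Section \ref{subsect:L2}(a) and (b), we get (\ref{eq:morse}).
Setting $t=-1$, we get (\ref{eq:chi-flats}).
\end{proof}

\subsection{The mass of a marked genus}

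The next proposition is Siegel's formula,
 written for discriminant kernels.

\begin{proposition} \label{prop:siegel}
For every $m \geq 1$ and every $q$, we have
\begin{equation*}
 \sum_{M \in [\sG_m(q)]} \chi(O_D^+(M))=\mu_m(q).
\end{equation*}
\end{proposition}
\begin{proof}
We may assume that there is an object $M$.
Set $V:=M_\Q$ and $D:=d(M)$.
We identify $\wedge^2 V$ with the Lie algebra of $O(V)$,
 letting $x \wedge y$ act as $z \mapsto \ANG{y,z}x-\ANG{x,z}y$.
Let $\eta_M$ be a rational invariant form of top degree on $O(V)$
 taking the value $\pm 1$ on a basis of $\wedge^2 M$.
By Proposition \ref{prop:local} in the appendix,
 the volume of $O_D(M_p)$ for $|\eta_M|_p$ is
\begin{equation} \label{eq:vp}
 v_p=\frac{2}{1+\varepsilon_p \, p^{-k_p}} \prod_{i=1}^{k_p} (1-p^{-2i}).
\end{equation}
By Section \ref{subsect:L2}(d), only three cases need to be considered.

{\bf Case I:} $m=2j+1 \geq 3$.
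We give $O(V_v)$ the measure $\frac12 |\eta_M|_v$ at every place $v$.
The Tamagawa number of $SO(V)$ is $2$ \cite{We}, and $[O(V):SO(V)]=2$.
Hence $O(V) \backslash O(V,\A)$ has volume $1$.
By (\ref{eq:adelic}), this means
\begin{equation} \label{eq:tamagawa}
 \sum_{M' \in [\sG_m(q)]}
 \vol_{\eta_M} \bigl( O_D^+(M') \backslash O^+(V_\R) \bigr)
 =2 \prod_p \frac{2}{v_p}.
\end{equation}
Let $(x_a)$ be an orthogonal basis of $V_\R$ with $\ANG{x_a,x_a}=\pm 1$.
With respect to the basis $(x_a \wedge x_b)_{a<b}$,
 the lattice $\wedge^2 M$ has covolume $D^j$.
Let $w_l$ be the volume of the unit sphere $S^l$.
For a lattice $\Gamma'$ in $O^+(V_\R)$, we then have
\begin{equation*}
 \vol_{\eta_M}(\Gamma' \backslash O^+(V_\R))
 =D^{-j} \cdot 2 w_1 \cdots w_{2j-1} \cdot \vol(\Gamma' \backslash \HH_M)
 =(-D)^{-j} \, w_1 \cdots w_{2j} \cdot \chi(\Gamma').
\end{equation*}
The second equality is the Gauss--Bonnet formula
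 $\chi(\Gamma')=(-1)^j \, 2\vol(\Gamma' \backslash \HH_M)/w_{2j}$
 (see \cite{Ha}).
The functional equation of $\zeta$ gives
\begin{equation*}
 w_{2i-1} w_{2i}=\frac{2(2\pi)^{2i}}{(2i-1)!}=\frac{4\zeta(2i)}{|\zeta(1-2i)|}.
\end{equation*}
By (\ref{eq:vp}), the number $(2/v_p) \prod_{i=1}^{j} (1-p^{-2i})$
 equals $\lambda_p$, and it equals $1$ if $p \nmid D$.
Substituting these into (\ref{eq:tamagawa}), we obtain (\ref{eq:mu}).

{\bf Case II:} $m=2$ and $D=N^2$.
We identify $V$ with $U_\Q$.
The groups $O_D^+(M')$ are finite,
 and $O^+(V)$ is discrete and cocompact in $O(V,\A_f)$.
By (\ref{eq:adelic}), the sum in question is
 $\vol(O^+(V) \backslash O(V,\A_f))/\vol(K)$ for any Haar measure.
For $M=U$ the sum is $1/2$.
We have $\wedge^2 M=N \cdot \wedge^2 U$,
 so $O_D(M_p)$ has volume $|N|_p \, v_p$ for $|\eta_U|_p$.
The group $O(U_p)$ has volume $2(1-1/p)$,
 and so does $O_D(M_p)$ for $p \nmid N$.
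Hence the sum is
\begin{equation*}
 \frac12 \prod_{p|N} \frac{2(1-1/p)}{|N|_p \, v_p}
 =\frac{\varphi(N)}{2} \prod_{p|N} \frac{2}{v_p}.
\end{equation*}
For $p|N$, the space $V_p(M)$ has dimension $1$ or $0$,
 and $v_p=2$ or $1$ accordingly.
Thus we get $2^{s-1} \varphi(N)$.

{\bf Case III:} $m=1$.
Here $M=(2n)$ and $O^+(M)$ is trivial.
The sum is the number of markings, namely $|O(q)|=2^{\omega(n)}=2^s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MAIN}}

\begin{proof}[Proof of Theorem {\ref{thm:MAIN}}]
By (\ref{eq:cLR}), Lemma \ref{lem:glue} and Proposition \ref{prop:siegel},
\begin{equation} \label{eq:sum-c}
 \sum_{L \in [\sG_\rho(q)]} c(L,R)
 =\frac{1}{|O(R)|} \sum_{H \in \sH(q,R)} \mu_{\rho-\rank R}(q_H).
\end{equation}
Together with (\ref{eq:chi-flats}), this proves (\ref{eq:main-lattice}).
If $S=S_X$, then by Lemma \ref{lem:FM}
 the left-hand side of (\ref{eq:main-lattice}) is
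\begin{equation*}
 \sum_{Y \in \FM(X)} \frac{|G_X|}{[\Aut(Y):\Aut_s(Y)]} \, \chi(\Aut_s(Y))
 =|G_X| \sum_{Y \in \FM(X)} \chi(\Aut(Y)).
\end{equation*}
This proves (\ref{eq:main-k3}).
Now suppose that $\rho \geq 4$, or that $\rho=3$ and $2d(S)$ is not a square.

{\bf Claim 1:}
 if $m:=\rho-\rank R \geq 3$, then $c(L,R)$ does not depend on $L$.
Proof:
Fix $H \in \sH(q,R)$ and $M \in \sG_m(q_H)$,
 and let $(L,\iota)$ be the pair corresponding to $M$ in Lemma \ref{lem:glue}.
Under (\ref{eq:adelic}), the map $[\sG_m(q_H)] \rightarrow [\sG_\rho(q)]$
 becomes the homomorphism $\sC(M) \rightarrow \sC(L)$
 induced by $g \mapsto g \oplus \mathrm{id}_{\iota(R)}$.
It preserves determinants and spinor norms,
 and both groups are quotients of (\ref{eq:units}).
Hence it is surjective, and its fibers have equal size.
By Lemma \ref{lem:class}(2), all objects $M'$ of $\sG_m(q_H)$
 have the same value of $\chi(O_D^+(M'))$.
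Claim 1 now follows from (\ref{eq:cLR}).

{\bf Claim 2:}
 $\chi(\Sym(L))$ does not depend on $L$.
Proof:
If some $L$ contains a root lattice of rank $2$,
 this follows from Lemma \ref{lem:class}(4).
Otherwise only $R=0$ and $R=A_1$ contribute to (\ref{eq:chi-flats}).
Claim 1 applies to both, unless $\rho=3$ and $R=A_1$.
In that case $d(\iota(R)^\bot)$ is $2d(S)$ or $d(S)/2$.
Neither is a square, so $c(L,A_1)=0$.

Finally, $G_X$ acts on $[\sG_\rho(q)]$ by translations,
 by Lemma \ref{lem:class}(1).
So all its orbits have the same size.
By Lemma \ref{lem:FM}, the index $[\Aut(Y):\Aut_s(Y)]$
 does not depend on $Y \in \FM(X)$.
By Claim 2, neither does $\chi(\Aut(Y))$.
\end{proof}

\section{Application to $L^2$-Betti numbers} \label{sect:L2}

\subsection{Growth with the discriminant}

In this section, implied constants depend only on $\rho$ and $\epsilon$.

\begin{proof}[Proof of Theorem {\ref{thm:L2}}]
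Set $L:=S_X$ and $q:=q(L)$.
Since $[\Aut(X):\Aut_s(X)] \leq 66$, we may replace $\Aut(X)$ by $\Sym(L)$.
Write $b_i:=\bt_i(\Sym(L))$ and $\beta_i:=\beta_i(L)$.
By (\ref{eq:beta}), we have $\beta_i=0$ for $i>k$.
Hence (\ref{eq:morse}) implies
\begin{equation} \label{eq:ineq}
 0 \leq b_i \leq \beta_i \quad (i \geq 0), \qquad
 b_k \geq \beta_k-\beta_{k-1}.
\end{equation}

Each $H \in \sH(q,R)$ is the graph of a homomorphism
 from a subgroup of $A(R)$ to $A_q$.
The group $A_q$ is generated by $\rho$ elements,
 and there are finitely many $R$.
Hence $|\sH(q,R)| \ll 1$ and $d \ll |A_{q_H}| \ll d$.
Each $\lambda_p$ lies between $1/4$ and $2$,
 and $8^{\omega(D)} \ll D^\epsilon$.
For fixed $R$, the terms on the left-hand side of (\ref{eq:sum-c})
 all have the same sign.
Therefore
\begin{equation} \label{eq:upper}
 \beta_0 \ll d^{1/2+\epsilon}, \qquad
 \beta_i \ll d^{\,i+\epsilon} \quad (1 \leq i \leq k).
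\end{equation}
This proves (1).
In the situation of (2), $L$ has no roots and all $\beta_i$ vanish.

In the situation of (3), set $M:=L$ if $\rho$ is odd,
 and let $M$ be the orthogonal complement of a root if $\rho$ is even.
Then $\rank M=2k+1$ and $d(M) \geq d/2$.
By (\ref{eq:cLR}), Proposition \ref{prop:siegel}
 and Lemma \ref{lem:class}(2),(3),
\begin{equation*}
 \beta_k \geq \frac12 \, |\chi(O_D^+(M))|
 =\frac{|\mu_{2k+1}(q(M))|}{2 \, |\sC(M)|} \gg d^{\,k-\epsilon}.
\end{equation*}
By (\ref{eq:ineq}) and (\ref{eq:upper}),
 both $b_k$ and $(-1)^k \chi(\Sym(L))$ are equal to
 $\beta_k+O(d^{\,k-1/2+\epsilon})$.
As $\epsilon$ is arbitrary, (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary {\ref{cor:small}}]
Here $k=1$, so $\chi=\bt_0-\bt_1$.
By Section \ref{subsect:L2}(c),
 this is positive exactly when the group is finite.
The second assertion follows from Theorem \ref{thm:L2}(3).
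\end{proof}

\subsection{Measure equivalence}

\begin{lemma} \label{lem:ends}
Let $S_0$ be a hyperbolic lattice such that $O^+(S_0)/W(S_0)$ is finite.
Set $S:=S_0 \OSUM (-2n)$ with $n \geq 2$.
If $P:=O^+(S)/W(S)$ is infinite and finitely generated,
 then it has more than one end.
\end{lemma}
\begin{proof}
Let $t$ be a generator of the summand $(-2n)$,
 and let $s_t \in O^+(S)$ be the reflection in $t$.
Since $n \geq 2$, the hyperplane $t^\bot$ is not a mirror.
So it meets the interior of a chamber $C$,
 which we regard as an open convex cone.
We identify $P$ with the stabilizer of $C$. Then $s_t \in P$.
Fix $h \in C \cap S$ and write
\begin{equation*}
 \gamma h=h_\gamma+a_\gamma t, \quad h_\gamma \in S_0, ~ a_\gamma \in \Z
 \qquad (\gamma \in P).
\end{equation*}
The vectors $h_\gamma=\frac12(\gamma h+s_t \gamma h)$ lie in $C$,
 and hence in a single chamber $C_0$ of $S_0$.

Let $\gamma$ and $\gamma'$ be adjacent in a Cayley graph of $P$,
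 with $a_\gamma a_{\gamma'} \leq 0$.
The segment joining $\gamma h$ and $\gamma' h$ in $\HH_S$
 has bounded length and meets $t^\bot$.
So $|a_\gamma|$ is bounded, and so is $Q(h_\gamma)=Q(h)+n a_\gamma^2$.
The vectors of $S_0$ of a given positive square
 form finitely many $O^+(S_0)$-orbits,
 and the stabilizer of $C_0$ is finite.
Hence there are finitely many possibilities for $h_\gamma$.
The stabilizer of $h$ is finite, so there are finitely many such edges.

In particular, $a_\gamma=0$ for only finitely many $\gamma$.
Since $a_{s_t \gamma}=-a_\gamma$,
 the sets $\{ a_\gamma>0 \}$ and $\{ a_\gamma<0 \}$ are both infinite.
They are separated by finitely many edges, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem {\ref{thm:ME}}]
Let $R_0$ be the lattice of rank $\rho-3$ in the list
\begin{gather*}
 A_2, \quad A_3, \quad D_4, \quad D_5, \quad E_6, \quad E_7, \quad E_8, \\
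 E_8 \OSUM R' \quad
 (R'=A_1, ~ A_2, ~ A_3, ~ D_4, ~ D_4 \OSUM A_1, ~ D_6, ~ E_7, ~ E_8, ~
 E_8 \OSUM A_1).
\end{gather*}
For $S_0:=U \OSUM R_0$, the group $O^+(S_0)/W(S_0)$ is finite \cite{N2,Vi}.
The lattice $R_0$ embeds primitively into $E_8^2 \OSUM U$,
 and $(-2n)$ embeds primitively into $U$.
Hence $S_0 \OSUM (-2n)$ is a primitive sublattice of the K3 lattice,
 and it is the Picard lattice of a K3 surface $Z_n$.
Set $G_n:=\Aut(Z_n)$.

We have $k \geq 2$.
By Theorem \ref{thm:L2}, $\bt_k(G_n)>0$ for large $n$,
 so $G_n$ is neither finite nor virtually cyclic.
It is finitely generated and commensurable with the group $P$
 in Lemma \ref{lem:ends}.
Thus it has infinitely many ends.
By Stallings' theorem, it is an amalgam $B_1 *_{B_0} B_2$
 or an HNN extension $B_1 *_{B_0}$, with $B_0$ finite.
The Mayer--Vietoris sequence bounds $\bt_1(G_n)$ from below by
\begin{equation*}
 \frac{1}{|B_0|}-\frac{1}{|B_1|}-\frac{1}{|B_2|}
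 \quad \text{or} \quad
 \frac{1}{|B_0|}-\frac{1}{|B_1|}.
\end{equation*}
This number is positive,
 because the splitting is non-trivial and $G_n$ is not virtually cyclic.
By Theorem \ref{thm:L2} again,
\begin{equation*}
 \bt_k(G_n)/\bt_1(G_n) \geq n^{k-1+o(1)} \rightarrow \infty.
\end{equation*}
Measure equivalent groups have proportional $L^2$-Betti numbers \cite{Ga}.
Hence infinitely many of the $G_n$ are pairwise not measure equivalent.

An arithmetic group either has an infinite solvable normal subgroup,
 or is, up to finite groups, a lattice in a semisimple Lie group.
By Section \ref{subsect:L2}, it has at most one non-zero $L^2$-Betti number.
So it is not measure equivalent to $G_n$ for large $n$.
\end{proof}

\begin{remark}
For $\rho \leq 4$, at most one $L^2$-Betti number of $\Aut(X)$ is non-zero,
 and $\chi(\Aut(X))$ determines all of them.
For $\rho \geq 5$, we obtain their alternating sum exactly,
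 but for the individual numbers (\ref{eq:morse}) in general gives only bounds.
\end{remark}

\section{Application to supersingular K3 surfaces} \label{sect:ss}

Let $X$ be as in Theorem \ref{thm:ss}, and set $S:=S_X$ and $q:=q(S)$.
Then $S$ is hyperbolic of rank $22$,
 and $A_q \cong (\Z/p\Z)^{2\sigma}$ with $1 \leq \sigma \leq 10$.
By Ogus' Torelli theorem \cite{Og},
 $\Aut(X)$ is the group of isometries of $S$ preserving the ample cone
 and the period of $X$.
The period is a totally isotropic subspace of dimension $\sigma$
 in the extension of scalars of $A_q$ to the base field.
In particular, the kernel of $\Aut(X) \rightarrow O(q)$ is $\Sym(S)$.

\begin{proof}[Proof of Theorem {\ref{thm:ss}}]
For every prime $l$, the lattice $S_l$ has
 an even unimodular summand of rank $\geq 2$.
So $Q(S_l) \supseteq \Z_l^\times$,
 and $[\sG_{22}(q)]$ is a single point by Lemma \ref{lem:class}(3).
By Theorem \ref{thm:MAIN},
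\begin{equation*}
 g_X \cdot \chi(\Aut(X))=\chi(\Sym(S))=\mass_{22}(q).
\end{equation*}

Let $R$ be a root lattice of rank $r \leq 21$, and set $m:=22-r$.
Since $p \geq 23$, it does not divide $d(R)$.
So every $H \in \sH(q,R)$ is contained in $A(R)$.
Thus $\sH(q,R)$ is the set of overlattices $R'$ of $R$ with no new roots, and
\begin{equation*}
 q_H=q \OSUM (-q(R')).
\end{equation*}
Suppose that $\mu_m(q_H) \neq 0$, and let $M \in \sG_m(q_H)$.
Then $m \geq 2\sigma$.
If $m=2$, then $\sigma=1$.
In that case $q$ is anisotropic, because there is
 no even unimodular lattice of signature $(1,21)$.
Then $M_p$ is an anisotropic unimodular plane scaled by $p$.
So $M$ is anisotropic and $\mu_2(q_H)=0$, a contradiction.
Hence $m=2j+1$ with $\sigma \leq j \leq 10$.

Fix such a $j$, and fix $R$ and $R'$.
We check that the existence of $M$ does not depend on $(p,\sigma)$,
 using \cite[Theorem 1.10.1]{N}.
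The condition on the signature modulo $8$ always holds.
There is no condition at $p$, because $m>2\sigma$.
The conditions at $l \neq p$ involve only $m$, $q(R')$ and
 the class of $p^{2\sigma} d(R')$ modulo $(\Z_l^\times)^2$,
 which is the class of $d(R')$.
The same data determine $M_l$ \cite[Corollary 1.9.3]{N}, and hence $\lambda_l$.

At $p$, we have $\dim V_p(M)=2(j-\sigma)+1$. Therefore
\begin{equation*}
 (p^{2\sigma})^j \lambda_p
 =p^{2\sigma j} \prod_{i=j-\sigma+1}^{j} (1-p^{-2i})
 =\prod_{i=0}^{\sigma-1} (p^{2j}-p^{2i}).
\end{equation*}
This proves (\ref{eq:ss}), with
\begin{equation*}
 c_j:=2 \left( -\frac14 \right)^{j} \prod_{i=1}^{j} |\zeta(1-2i)|
 \sum_{\rank R=21-2j} \frac{e(R)}{|O(R)|}
 \sum_{R'} d(R')^j \prod_{l|d(R')} \lambda_l.
\end{equation*}
Here $R'$ runs over the overlattices for which $M$ exists.
The lattice $R=R'=A_{21-2j}$ contributes,
 since its discriminant group is cyclic and $m \geq 3$.
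Hence $(-1)^j c_j>0$.
For $j=10$ the only term is $R=R'=A_1$, with $\lambda_2=1$.
This gives the value of $c_{10}$.

Since $[\sG_{22}(q)]$ is a point, $O^+(S)$ maps onto $O(q)$.
So does the stabilizer of the ample cone.
If $\sigma=1$, the period is one of the two conjugate isotropic lines
 of the anisotropic plane $q$.
Its stabilizer in $O(q)$ is the rotation subgroup, of order $p+1$.
Thus $g_X=p+1$.
\end{proof}

\section{Examples} \label{sect:examples}

Recall that $G_X=\{ \pm 1 \}$ if $\rho$ is odd,
 and that $\FM(X)=\{ X \}$ if $S_X$ contains $U$ \cite{HLOY}.

\subsection{$U(n) \OSUM (-2n)$}

Let $n \geq 2$. No lattice in the genus has roots, so only $R=0$ contributes.
We have $D=2n^3$, and $V_p=0$ for $p|n$.
If $n$ is odd, then $\lambda_2=1$. Hence
\begin{equation*}
 \sum_{Y \in \FM(X)} \chi(\Aut(Y))
 =-\frac{2^{\omega(n)}}{24} \, n^3 \prod_{p|n} \left( 1-\frac{1}{p^2} \right).
\end{equation*}
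For $n=2$ this is $-1/2$,
 the Euler characteristic of Wehler's group $C_2 * C_2 * C_2$.
For $n=4$ it is $-4$.
For $n=2^a$ with $a \geq 3$ it is $-2^{3a-4}$, and there are two partners.
These values agree with the ranks $5$ and $2^{3a-5}+1$
 of the free groups in \cite{HL}.

\subsection{$U \OSUM (-2n)$}

Here $A_q$ is cyclic, with a generator of norm $-1/2n$.
Four root lattices occur.

For $R=0$, the space $V_p$ is a hyperbolic plane for each $p|n$.
The contribution to $\mass_3(q)$ is $-\frac{n}{12} \prod_{p|n} (1+1/p)$.

For $R=A_1$, the weight $e(R)/|O(R)|$ is $1/2$.
The subgroup $H=0$ gives $D=4n$.
If $n \equiv 1 \bmod 4$, there is one more $H$, with $D=n$.
In both cases $s=0$.
The sum of the $\mu_2(q_H)$ is $\varphi(\sqrt n)$ if $n$ is a square,
 and $0$ otherwise.

For $R=A_1^2$, the weight is $1/8$.
We need $q_H \cong q((2n))$, which happens exactly when $\nu_2(n) \neq 0$.
There are then two subgroups $H$ if $n$ is odd and one if $n$ is even,
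 each with $\mu_1=2^{\omega(n)}$.
The sum is $2\nu_2(n)$.

For $R=A_2$, the weight is $1/6$, and we need $\nu_3(n) \neq 0$.
If $3 \nmid n$, then $H=0$ and $M=(6n)$.
If $3|n$, there are two subgroups $H$, each with $M=(2n/3)$.
The sum is $2\nu_3(n)$.

Adding these and dividing by $|G_X|=2$, we obtain (\ref{eq:U2n}).
Its value is $1/2$ for $n=1$, and $0$ for
\begin{equation*}
 n=2, ~ 3, ~ 4, ~ 5, ~ 7, ~ 9, ~ 13, ~ 25.
\end{equation*}
This agrees with Mezzedimi's list \cite{Me} of the values $n \geq 2$
 for which all automorphisms have zero entropy.

\subsection{$U \OSUM A_2$}

The non-zero terms of $\mass_4(q)$ are as follows:
\begin{equation*}
\begin{array}{c|c|c|c}
 R & e(R)/|O(R)| & M & \sum_H \mu \\ \hline
 A_1 & 1/2 & U \OSUM (-6) & -1/3 \\
 A_2 & 1/6 & U, ~ U, ~ U(3) & 1/2+1/2+2 \\
 A_2 \OSUM A_1 & 1/12 & (2), ~ (2) & 1+1 \\
 A_3 & 1/8 & (12) & 4
\end{array}
\end{equation*}
Thus $\mass_4(q)=-\frac16+\frac12+\frac16+\frac12=1$.
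By Corollary \ref{cor:small}, $\Aut(X)$ is finite of order $|G_X|$.
For very general $X$, it is generated by
 the inversion of the elliptic fibration.

\section{Appendix for local volumes}

We compute the volume (\ref{eq:vp}) by means of a smooth integral model,
 as in \cite{GY}.
For discriminant kernels, one model works for all primes, including $p=2$.

\begin{proposition} \label{prop:local}
Let $M$ be a lattice of rank $m$,
 and let $\eta_M$ be as in the proof of Proposition \ref{prop:siegel}.
Then the volume of $O_D(M_p)$ for $|\eta_M|_p$ is given by (\ref{eq:vp}).
\end{proposition}
\begin{proof}
Embed $M$ primitively into a unimodular lattice $\Lambda$,
 and set $T:=M^\bot$.
Let $\mathbf{O}$ be the orthogonal group scheme of $(\Lambda_p,Q)$ over $\Z_p$,
 and let $\mathbf{G} \subseteq \mathbf{O}$ be the pointwise stabilizer of $T_p$.
Then $\mathbf{G}(\Z_p)=O_D(M_p)$,
 and the generic fiber of $\mathbf{G}$ is the orthogonal group of
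 $M \otimes \Q_p$.

Let $\mathbf{Y}$ be the scheme of fiberwise injective linear maps
 $T_p \rightarrow \Lambda_p$ preserving $Q$.
At a point $y$, the differential of its defining equations sends
 $\delta$ to the quadratic form $x \mapsto \ANG{y(x),\delta(x)}$.
This is surjective because $\Lambda$ is unimodular.
So $\mathbf{Y}$ is smooth, and so is $\mathbf{O}$, for the same reason.
Tangent vectors to $\mathbf{O}$ are alternating forms on $\Lambda$.
Tangent vectors to $\mathbf{Y}$ are bilinear forms on $\Lambda \times T$
 which are alternating on $T$.
The restriction map $\mathbf{O} \rightarrow \mathbf{Y}$ is therefore
 surjective on tangent spaces, and hence smooth.
Its fiber $\mathbf{G}$ is smooth, with Lie algebra $\wedge^2 M_p$.
By \cite{We}, it follows that
\begin{equation} \label{eq:count}
 v_p=p^{-m(m-1)/2} \, |\mathbf{G}(\F_p)|.
\end{equation}

We denote reduction modulo $p$ by a bar.
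The subspaces $\bar T$ and $\bar M$ of $\bar\Lambda$
 are orthogonal complements of each other.
They have the same radical $\bar T \cap \bar M$.
Let $N$ be the subspace of this radical on which $Q$ vanishes.
Set $u:=\dim V_p(M)$ and $a:=\dim N=m-u$.
Choose a decomposition $\bar\Lambda=(N \oplus N') \OSUM E$,
 where $N'$ is totally singular and dual to $N$.
Then $\bar T=N \oplus T_0$ with $T_0 \subseteq E$,
 and the orthogonal complement of $T_0$ in $E$ is $V_p(M)$.

The pointwise stabilizer of $N$ in $O(\bar\Lambda)$
 is a semidirect product of $O(E)$
 with an extension of $\Hom(E,N)$ by $\wedge^2 N$.
An element of it fixes $T_0$ pointwise if and only if
 its component in $O(E)$ does so
 and its component in $\Hom(E,N)$ vanishes on $T_0$.
Hence
\begin{equation*}
 |\mathbf{G}(\F_p)|=p^{au+a(a-1)/2} \, |G_0|,
\end{equation*}
 where $G_0$ is the pointwise stabilizer of $T_0$ in $O(E)$.
By (\ref{eq:count}), we get $v_p=p^{-u(u-1)/2} \, |G_0|$.

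If the bilinear form on $V_p(M)$ is non-degenerate, then $G_0=O(V_p(M))$.
Otherwise $p=2$, $u=2k_2+1$, and $T_0=T_1 \OSUM \F_2 v$,
 with $T_1$ non-degenerate and $Q(v)=1$.
Then $G_0$ is the stabilizer of $v$ in the orthogonal group of $T_1^\bot$,
 a non-degenerate space of dimension $u+1$.
It is isomorphic to $\Z/2\Z \times Sp_{2k_2}(\F_2)$.
The orders of the finite classical groups now give
\begin{equation*}
 v_p=
 \begin{cases}
  2 \prod_{i=1}^{k_p} (1-p^{-2i}) & \text{if $u$ is odd}, \\
  2 (1-\varepsilon_p \, p^{-k_p}) \prod_{i=1}^{k_p-1} (1-p^{-2i})
   & \text{if $u$ is even and $u>0$}, \\
  1 & \text{if $u=0$}.
 \end{cases}
\end{equation*}
In each case this is (\ref{eq:vp}).
\end{proof}

\end{document}
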